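\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A Leafwise Geodesic Foliation Without the Funnel Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R30, 37C10, 53C23. Secondary: 37D20, 37D40.}
\keywords{Quasigeodesics, subfoliations, funnel property, Denjoy blow up.}

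\begin{abstract}
We give a short and elementary proof of the theorem of Chanda and Fenley that a leafwise quasigeodesic foliation of a closed $3$-manifold need not have the funnel property. In our example the two dimensional leaves have curvature $-1$ and the one dimensional leaves are geodesics. In most leaves these geodesics lift to concentric half circles in the upper half plane.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns one dimensional foliations which run efficiently inside the leaves of a two dimensional foliation of a $3$-manifold. We show by an explicit example that this efficiency does not force their leaves to be arranged like the orbits of an Anosov flow in a weak stable leaf.

Let $\F$ be a two dimensional foliation with Gromov hyperbolic leaves, and let $\G$ be a one dimensional foliation whose leaves lie in those of $\F$. One calls $\G$ \emph{leafwise quasigeodesic} if its leaves lift to quasigeodesics in the universal covers of the leaves of $\F$. It has the \emph{funnel property} if in each such cover all these quasigeodesics have an ideal point in common. The orbits of an Anosov flow have both properties inside either weak foliation.

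The relation between the two properties came up in the work of Barthelm\'e, Fenley and Potrie on partially hyperbolic diffeomorphisms \cite{BFP}. In that setting they derive the second property from the first and use it to produce topological Anosov flows. (See \cite{FP} for a later criterion for the first property.) Chanda and Fenley \cite[Theorem 1.1]{CF} showed that for general foliations the implication fails. We prove their theorem in a sharper form.

\begin{theorem}\label{main}
There is a closed orientable $3$-manifold $\M$ with a two dimensional foliation $\F$ and an oriented, uniformly leafwise quasigeodesic subfoliation $\G$ which does not have the funnel property. In fact there is a continuous metric $g$ on $T\F$ such that:
\begin{enumerate}
\item every leaf of $\F$ is a complete surface of curvature $-1$, in which the leaves of $\G$ are geodesics;
\item for each leaf $L$ in an open dense saturated subset of $\M$, no two lifted leaves of $\G$ in the universal cover of $L$ share an ideal point.
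\end{enumerate}
\end{theorem}

Here is the example. Take the weak unstable foliation of the geodesic flow of a closed hyperbolic surface, and blow up an annular leaf to an interval of leaves. The inserted region is a half space of $\RR^3$ modulo a homothety. Remove a round cone from it and double the resulting manifold. Each leaf which crosses the doubling torus carries the hyperbolic metric $dt^2+\cosh^2t\,d\sigma^2$, where $t$ is the flow time. The only estimate needed is that these metrics fit continuously with those on the untouched leaves, and this is the short computation in Lemma \ref{metric}.

The proof in \cite{CF} begins with a non transitive Anosov flow, such as that of Franks and Williams \cite{FW}. It gets hyperbolicity of the leaves from theorems of Candel \cite{Can} and Plante \cite{Pla}. It then shows that flow rays have ideal points which vary continuously in the bundle of circles at infinity, and reaches the quasigeodesic property through several compactness arguments. Our proof, in Sections \ref{s.foliation}--\ref{s.geodesic}, uses none of this.

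The operations in the construction are not new. Blowing up is due to Denjoy \cite{Den}. Removing a repelling orbit and attaching a time reversed copy is the idea of \cite{FW}, although here the gluing map is the identity and the flow does not have to be Anosov. From \cite{CF} we take the idea that leaves running from a repeller to an attractor should fail to be funnels. Flows on flat circle bundles defined by an equivariant map to the ideal boundary, like our starting flow, also appear in \cite{FMP}.

Chanda and Fenley obtain examples from every non transitive Anosov flow with two dimensional basic sets. Although it is not needed for Theorem \ref{main}, we show in Section \ref{s.anosov} that writing the metric in flow coordinates gives a quick proof for that family too.

\section{Preliminaries}

Foliations are continuous, with $C^1$ leaves tangent to a continuous distribution. A \emph{$Q$-quasigeodesic} is a curve $\gamma$, parametrized by arclength, with $d(\gamma(t),\gamma(t'))\ge |t-t'|/Q-Q$ for all $t,t'$.

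\begin{definition}
Let $\G$ be a one dimensional subfoliation of a two dimensional foliation $\F$ of a closed Riemannian $3$-manifold. It is \emph{uniformly leafwise quasigeodesic} if there is $Q$ such that the universal cover $\widetilde L$ of each leaf $L$ of $\F$ is Gromov hyperbolic and the lifted leaves of $\G$ are $Q$-quasigeodesics in $\widetilde L$. If they all share an ideal point, $L$ is a \emph{funnel leaf}. The \emph{funnel property} means that every leaf is a funnel leaf.
\end{definition}

Such an $\F$ has no torus or Klein bottle leaves. By Novikov's theorem the surfaces $\widetilde L$ are therefore the leaves of the lift of $\F$ to the universal cover of the manifold, which is how \cite{CF} refers to them.

A bi-Lipschitz change of path metric preserves Gromov hyperbolicity, uniform quasigeodesics and ideal points \cite[Chapter III.H]{BH}. By compactness any two continuous metrics on $T\F$ have bounded ratio. So the definition may be checked with any continuous metric on $T\F$.

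We write $\HH=\{x+iy: y>0\}$, with metric $(dx^2+dy^2)/y^2$ and ideal boundary $\partial\HH=\RR\cup\{\infty\}$. The following is verified by differentiating.

\begin{property}[Fermi coordinates]\label{fermi}
The map $(\sigma,t)\mapsto e^\sigma(\tanh t+i/\cosh t)$ is an isometry from $(\RR^2,\ dt^2+\cosh^2t\,d\sigma^2)$ onto $\HH$. It takes the line $\{\sigma\}\times\RR$ to the geodesic with ideal points $\pm e^\sigma$.
\end{property}

\section{The foliation $\F$}\label{s.foliation}

\noindent\textbf{Blowing up.}
Let $\HH/\Gamma$ be a closed orientable hyperbolic surface. Conjugate $\Gamma$ so that the stabilizer of $\infty$ is generated by $z\mapsto\lambda z$, with $\lambda>1$.

For each $\xi$ in the countable dense orbit $\Gamma\cdot\infty$, let $I_\xi$ be a copy of the oriented open interval $\partial\HH\setminus\{\xi\}$. Replace the point $\xi$ of $\partial\HH$ by $I_\xi$ together with two endpoints. This is Denjoy's construction. It gives a circle $S$, in which $\bigcup I_\xi$ is dense, and a continuous collapsing map $c:S\to\partial\HH$. Each $\gamma\in\Gamma$ acts on the points which were not replaced, and it maps $I_\xi$ to $I_{\gamma\xi}$ as a M\"obius transformation. This defines an action on $S$ which preserves the cyclic order, hence is by homeomorphisms, and $c$ is equivariant. Put
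\[
\M_0=(\HH\times S)/\Gamma .
\]
This is a circle bundle over $\HH/\Gamma$, so it is a closed $3$-manifold. The planes $\HH\times\{s\}$ project to a foliation $\F_0$ with a leafwise hyperbolic metric $g_0$. The geodesics of $\HH\times\{s\}$ issuing from $c(s)$ project to a subfoliation. Let $X_0$ be its unit tangent field, pointing away from $c(s)$.

The image of $\HH\times I_\infty$ is an open dense saturated set $U\subset\M_0$. Since $I_\infty=\RR$, and only the stabilizer of $\infty$ returns $I_\infty$ to itself,
\[
U=\{(x,y,u)\in\RR^3: y>0\}\ \big/\ (x,y,u)\sim(\lambda x,\lambda y,\lambda u).
\]
In $U$ the leaves are given by $u=\text{constant}$, and
\[
g_0=(dx^2+dy^2)/y^2,\qquad X_0=-y\,\partial_y .
\]

Because $\Gamma$ acts on $S$ only by homeomorphisms, we must specify a smooth structure on $\M_0$. General results of this kind are in \cite{Cal}; here a standard averaging is enough.

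\begin{lemma}\label{smooth}
The smooth structure of $U$ extends to an orientable smooth structure on $\M_0$ in which the leaves of $\F_0$ are smooth and $T\F_0$, $g_0$, $X_0$ are continuous.
\end{lemma}

\begin{proof}
Let $m$ be a probability measure on $\bigcup I_\xi$ with smooth positive density on each $I_\xi$. Choose a smooth compactly supported $\chi\ge0$ on $\HH$ with $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}z)=1$, fix $s_0\in S$, and set
\[
m_z=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}z)\,\gamma_*m,\qquad
\theta(z,s)=m_z([s_0,s])\in\RR/\ZZ .
\]
Each $m_z$ has full support and no atoms, so $(z,\theta)$ are global topological coordinates on $\HH\times S$. From $m_{\gamma z}=\gamma_*m_z$ we get
\[
\theta(\gamma z,\gamma s)=\theta(z,s)+\theta(\gamma z,\gamma s_0).
\]
The function $\theta$ is smooth in $z$, with $z$-derivatives continuous in $(z,s)$. Thus in the new coordinates $\Gamma$ acts by orientation preserving diffeomorphisms, and the leaves are smooth graphs over $\HH$ with continuously varying tangent planes. Finally, on $\HH\times I_\infty$ the function $\theta$ is smooth and $\partial_u\theta>0$.
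\end{proof}

\noindent\textbf{Drilling.}
On $U$ put $r=\sqrt{x^2+u^2}$. The cone $\{r\le y\}$ projects to a compact solid torus $V\subset U$, with coordinates $(x/y,\ u/y,\ \log y \bmod \log\lambda)$. Let $N=\M_0\setminus\operatorname{int}V$. Define
\[
T=(\RR^2\setminus\{0\})\ \big/\ (x,u)\sim(\lambda x,\lambda u),
\qquad t=\log(r/y),
\]
and let $Z$ be the foliation of the torus $T$ given by $u=\text{constant}$. The coordinates $(x,u,t)$ identify $U\setminus\{r=0\}$ with $T\times\RR$. They turn $\F_0$ into $Z\times\RR$ and $X_0$ into $\partial_t$. Writing $\A=\M_0\setminus U$, we have
\[
N=\big(T\times[0,\infty)\big)\sqcup\A,\qquad \partial N=T\times\{0\}.
\]

\noindent\textbf{Doubling.}
Let $\M=N\cup N'$ be the double of $N$. Denote the mirror image of $\A$ by $\R$, and that of $(p,t)$ by $(p,-t)$. Then $\M$ is a closed orientable manifold,
\[
\M=\R\sqcup(T\times\RR)\sqcup\A,
\]
and $T\times\RR$ is open and dense. The three open sets $\operatorname{int}N$, $\operatorname{int}N'$ and $T\times\RR$ cover $\M$ and give its smooth structure. On them we define the pair $(\F,X)$ to be, respectively,
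\[
(\F_0,X_0),\qquad (\F_0,-X_0),\qquad (Z\times\RR,\partial_t).
\]
These agree on the overlaps. We obtain a foliation $\F$ of $\M$, and an oriented subfoliation $\G$ by the flow lines of $X$.

\section{A metric on the leaves of $\F$}

The form $\omega=dx/r$ is invariant under scaling, so it is defined on $T$. It does not vanish on the tangent lines of $Z$. Define a metric on $T\F$ by
\begin{equation}\label{g}
g=dt^2+(e^t+e^{-t})^2\,\omega^2\ \text{ on } T\times\RR,
\qquad g=g_0\ \text{ on } \A\cup\R .
\end{equation}

\begin{lemma}\label{metric}
The metric $g$ is continuous on $\M$.
\end{lemma}

\begin{proof}
It is smooth on the open set $T\times\RR$ and invariant under the reflection of the double. So it suffices to check continuity at points of $\A$.

Let $b=x/r$, so that $|b|\le1$. Along the leaves $du=0$, and hence $dr/r=b\,\omega$. Since $y=re^{-t}$, the forms
\[
\alpha_1=\frac{dx}{y}=e^t\omega,\qquad \alpha_2=-\frac{dy}{y}=dt-b\,\omega
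\]
satisfy, on $T\times[0,\infty)$,
\[
g_0=\alpha_1^2+\alpha_2^2,\qquad
g=(1+e^{-2t})^2\alpha_1^2+(\alpha_2+be^{-t}\alpha_1)^2 .
\]
Therefore $|g-g_0|\le5e^{-t}g_0$. Each set $T\times[0,D]$ is compact and misses $\A$, so $t\to\infty$ along any sequence of $N\setminus\A$ converging to a point of $\A$. As $g_0$ is continuous on $N$ and equals $g$ on $\A$, the lemma follows.
\end{proof}

\section{Flow lines are leafwise geodesic}\label{s.geodesic}

\begin{proposition}\label{leaves}
For the metric $g$, the universal cover of every leaf $L$ of $\F$ is isometric to $\HH$, and the lifted flow lines are geodesics. If $L\subset T\times\RR$, no two of them share an ideal point.
\end{proposition}

\begin{proof}
A leaf in $\A$ or $\R$ is a leaf of $\F_0$ with its original metric and flow lines, so there is nothing to prove. Any other leaf is $L=\ell\times\RR$, where $\ell$ is a leaf of $Z$. On the universal cover of $\ell$ choose a coordinate $\sigma$ with $d\sigma=2\omega$. It ranges over all of $\RR$, since $T$ is compact and $\omega$ does not vanish along $Z$. By \eqref{g},
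\[
\widetilde L=(\RR^2,\ dt^2+\cosh^2t\,d\sigma^2),
\]
and the flow lines are the lines $\{\sigma\}\times\RR$. By Property \ref{fermi} this surface is $\HH$, and these lines are the geodesics with ideal points $\pm e^\sigma$.
\end{proof}

\noindent\textbf{Conclusion:}
Proposition \ref{leaves} gives statements (1) and (2) of Theorem \ref{main}. By Lemma \ref{metric}, $g$ is uniformly comparable to the metric induced on $T\F$ by any Riemannian metric on $\M$. Hence $\G$ is uniformly leafwise quasigeodesic, and no leaf in the open dense set $T\times\RR$ is a funnel leaf. Theorem \ref{main} is proved. \hfill$\square$

\section{Examples from non transitive Anosov flows}\label{s.anosov}

This section is independent of the previous three, and we reuse their letters for the analogous objects. Let $\Phi$ be a non transitive Anosov flow on a closed orientable $3$-manifold $\M$, with generator $X$ and splitting $\RR X\oplus E^u\oplus E^s$. Assume that its basic sets are all two dimensional, as in the example of \cite{FW}. We start from the same classical description as \cite{CF}.

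\begin{property}[\cite{Sma,Bru}]
The union $\A$ of the attractors is a compact union of weak unstable leaves. The union $\R$ of the repellers is a compact union of weak stable leaves, disjoint from $\A$. There is a finite union $T$ of smooth tori transverse to $X$ such that $(p,t)\mapsto\Phi_t(p)$ identifies $T\times\RR$ with $\M\setminus(\A\cup\R)$. The sets $\Phi_t(T)$ approach $\A$ as $t\to+\infty$ and $\R$ as $t\to-\infty$.
\end{property}

Let $Z$ be any $C^1$ foliation of $T$ transverse to both weak foliations. To obtain one, orient $T$, bisect the positive angle from the weak stable line to the weak unstable line, and approximate the result by a smooth line field. Let $\F$ be the partition of $\M$ into the surfaces $\Phi_\RR(\ell)$, where $\ell$ is a leaf of $Z$, a strong unstable leaf in $\A$, or a strong stable leaf in $\R$.

\begin{theorem}[\cite{CF}]\label{anosov}
The partition $\F$ is a foliation, the flow lines of $\Phi$ are uniformly leafwise quasigeodesic in it, and no leaf outside $\A\cup\R$ is a funnel leaf.
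\end{theorem}

We compare the metric of a leaf with one in which flow lines minimize length, as is done for weak leaves in \cite{Fen}, and we arrange that the new metric is negatively curved. Parametrize $\ell$ by arclength $\sigma\in\RR$, periodically if it is closed, and put $\psi(\sigma,t)=\Phi_t(\ell(\sigma))$. All constants below are independent of $\ell$, and $\asymp$ means equality up to a bounded positive factor.

\begin{lemma}\label{warped}
The metric pulled back by $\psi$ is $\asymp h=dt^2+f^2d\sigma^2$, where $f>0$ and $f_{tt}$ are continuous and:
\begin{enumerate}
\item $f_{tt}\ge kf$ for a constant $k>0$;
\item $f$ is bounded away from $0$ on each strip $|t|\le D$;
\item if $\ell$ is a leaf of $Z$, then $f\to\infty$ as $|t|\to\infty$, uniformly in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\ell'=\beta X+v^u+v^s$; the three terms are bounded. Put
\[
J^u(\sigma,t)=\|D\Phi_tv^u(\sigma)\|,\qquad J^s(\sigma,t)=\|D\Phi_tv^s(\sigma)\|,\qquad J=J^u+J^s .
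\]
The Anosov property gives $C,\kappa>0$ such that for $\tau\ge0$
\begin{equation}\label{decay}
J^u(\sigma,t-\tau)\le Ce^{-\kappa\tau}J^u(\sigma,t),\qquad
J^s(\sigma,t+\tau)\le Ce^{-\kappa\tau}J^s(\sigma,t).
\end{equation}
If $\ell$ is a strong leaf, then $\beta=0$ and $J(\sigma,0)=1$. If $\ell$ is a leaf of $Z$, then $\|v^u\|$ and $\|v^s\|$ are bounded below by transversality and compactness, so $J\ge C'e^{\kappa|t|}$ for some $C'>0$. In both cases $\beta/J$ is bounded, and so
\[
\|D\psi(A\partial_t+B\partial_\sigma)\|\ \asymp\ |A+\beta B|+J|B|\ \asymp\ |A|+J|B| .
\]
Now define
\[
f(\sigma,t)=\int_0^\infty\tau\,\big(J^u(\sigma,t-\tau)+J^s(\sigma,t+\tau)\big)\,d\tau .
\]
Then $f$ is continuous and $f\asymp J$. The upper bound comes from \eqref{decay}. The lower bound comes from the part $0\le\tau\le1$ of the integral, where $D\Phi_{\pm\tau}$ is bounded. Substituting $w=t-\tau$ in the first term and $w=t+\tau$ in the second, and differentiating twice, we get $f_{tt}=J$. This proves (1), while (2) and (3) hold for $f$ because they hold for $J$.
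\end{proof}

\begin{proof}[Proof of Theorem \ref{anosov}]
By (2) the metric $h$ is complete. Hence each surface $\Phi_\RR(\ell)$ is complete and $\psi$ is its universal covering map.

\emph{$\F$ is a foliation.} Outside $\A\cup\R$ the tangent planes are spanned by $X$ and $D\Phi_t(v^u+v^s)$. By \eqref{decay} they approach $\RR X\oplus E^u$ uniformly as $t\to+\infty$, and $\RR X\oplus E^s$ as $t\to-\infty$. So the tangent planes are continuous on $\M$. Near any point, take coordinates in which they are almost horizontal. By completeness, the surface through each nearby point contains a graph through that point over a fixed horizontal disk. These graphs are disjoint or equal, so they are ordered by their height over the center. Since they fill a neighborhood, they vary continuously with that height. This gives a foliation chart.

\emph{The leaves are Gromov hyperbolic.} If $f$ is smooth, then $h$ has curvature $-f_{tt}/f\le-k$. Being complete and simply connected, $(\RR^2,h)$ then satisfies Gromov's four point condition with a constant depending only on $k$ \cite[Chapters II.4 and III.H]{BH}. In general, convolve $f$ with a nonnegative mollifier. The resulting smooth functions $f_\varepsilon$ satisfy (1) and (2) uniformly in $\varepsilon\le 1$. Their distance functions converge pointwise to that of $h$, because paths of bounded length from a given point stay in a fixed compact set, on which $f_\varepsilon/f\to1$ uniformly. The four point condition passes to the limit.

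\emph{The flow lines.} Since $h\ge dt^2$, the lines $\{\sigma\}\times\RR$ minimize $h$-length. So they are uniform quasigeodesics in the induced metric. Finally let $\ell$ be a leaf of $Z$, and fix $D>0$. A path of $h$-length at most $D$ starting at $(\sigma_1,t)$ stays in $\RR\times[t-D,t+D]$. By (3), the amount by which it can change $\sigma$ tends to $0$ as $|t|\to\infty$. Thus for $\sigma_2\ne\sigma_1$ both rays of $\{\sigma_1\}\times\RR$ leave every bounded neighborhood of $\{\sigma_2\}\times\RR$, and the two lines share no ideal point.
\end{proof}

\end{document}
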